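\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\un}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\nuh}{{\rm NUH}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\defn}[1]{\medskip\noindent{\sc #1:}}

\title[A short construction of symbolic dynamics for flows]{A short construction of symbolic dynamics for non-uniformly hyperbolic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buzzi, Crovisier and Lima proved that all the $\chi$--hyperbolic measures of a three dimensional flow without fixed points can be coded by a single locally compact topological Markov flow, in a H\"older and finite-to-one way. We give a short and self-contained proof of this theorem, valid in every dimension. One estimate on a Green function yields both the shadowing lemma and the inverse theorem, and a lexicographic selection of codes takes the place of the Markov partition.
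\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\vf=\{\vf^t\}_{t\in\R}$ be the flow of a $C^{1+\beta}$ vector field $X$ without zeros on a closed smooth manifold $M$, where $\beta>0$. Fix $\chi>0$. We look for one symbolic model that represents every measure of the following kind.

\defn{$\chi$--hyperbolic measure} An invariant probability measure is \emph{$\chi$--hyperbolic} when, at almost every point, all Lyapunov exponents lie outside $[-\chi,\chi]$, apart from one zero exponent accounted for by the direction of $X$.

\medskip
In dimension three this class includes the measures with one exponent above $\chi$ and one below $-\chi$. The next theorem is due to Buzzi, Crovisier and Lima \cite{BCL} in dimension three, and to Lima, Mongez and Nascimento \cite{LMN} in higher dimension. Our purpose is to give it a short proof.

\begin{maintheorem}
For $M,X,\chi$ as above, there are a locally compact topological Markov flow $(\Sigma_r,\sigma_r)$ and a map $\pi_r:\Sigma_r\to M$, with $\pi_r\circ\sigma_r^t=\vf^t\circ\pi_r$ for every $t\in\R$, such that:
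\begin{enumerate}[{\rm (1)}]
\item Both $r$ and $\pi_r$ are H\"older continuous.
\item Every $\chi$--hyperbolic measure gives full measure to $\pi_r[\Sigma_r^\#]$.
\item Every point of $M$ has only finitely many preimages in $\Sigma_r^\#$.
\end{enumerate}
\end{maintheorem}

The terminology is recalled in Section~\ref{ss.prelim}. From ergodic theory the proof uses only the theorems of Oseledets, Birkhoff and Poincar\'e, and it uses no earlier coding result. We do not discuss the supplementary properties of the coding listed in \cite[Theorem 9.1]{BCL}, nor the application to homoclinic classes.

The theorem belongs to the following line of work:
\begin{enumerate}[$\circ$]
\item Bowen coded Axiom A diffeomorphisms by means of pseudo-orbits \cite{Bowen-LNM}, and also coded hyperbolic flows \cite{Bowen-flows}.
\item Sarig coded all $\chi$--hyperbolic measures of a surface diffeomorphism \cite{Sarig}, and Ben Ovadia removed the restriction on the dimension \cite{BO18}.
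\item Lima and Sarig coded three dimensional flows, one measure at a time \cite{LS}. The simultaneous coding was then obtained in \cite{BCL,LMN}.
\item Li and Liu \cite{LL}, and Buzzi, Crovisier, Lima, Luo and Yang \cite{BCLLY}, extended the scheme of \cite{BCL,LMN} to flows with fixed points.
\end{enumerate}
In \cite{BCL,LMN} one builds a global section, Pesin charts and double charts, and then invariant manifolds by graph transforms. An \emph{inverse theorem} shows that the charts coding an orbit are determined up to bounded error. Finally, a Bowen--Sina{\u\i} refinement produces a Markov partition for a return map, and the resulting coding is shown to be finite-to-one.

\subsection{Method of proof}

We keep from \cite{Sarig,BCL} the plan of first coding by pseudo-orbits and then proving an inverse theorem. As in \cite{BCL}, the symbols are compared with intrinsic parameters of the coded orbit. The steps are carried out differently:
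\begin{enumerate}[(1)]
\item We measure hyperbolicity by a Lyapunov norm and a tempered function $H$, both defined by series. Our pseudo-orbits are those of the time-one map, with jumps that are small compared with a power of $1/H$. There is no global section.
\item The series satisfy linear recursions, which a pseudo-orbit inherits up to small errors. Summing these recursions computes a weighted $\ell^1$ norm of the Green function of the pseudo-orbit. This is the central estimate (Proposition~\ref{p.green}).
\item The Green function gives shadowing by the contraction principle, and the inverse theorem by a Neumann series. There are no charts and no invariant manifolds.
\item Among the codes of an orbit, we keep those in which every finite segment is lexicographically least, given its endpoints. Each coded orbit keeps at least one and at most finitely many codes.
\item A code can be tested for this property by reading it from left to right while remembering a finite set of competing letters. Adding this set to each symbol gives the required Markov shift. There is no refinement of covers.
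\end{enumerate}

Two codes of one orbit cut it at different times, and the difference can grow without bound. This is the parsing problem of \cite{BCL}. We deal with it by allowing, in step (2), weights computed from any sequence of times whose increments are close enough to $1$, and by letting the competitors of step (5) advance at their own pace.

Several ingredients are borrowed. Lyapunov norms and tempering come from Pesin theory \cite{BP}, and defining the coded set by convergence of series follows Ben Ovadia \cite{BO21}. Green functions are a classical tool for the roughness of dichotomies and for shadowing \cite{Coppel,Palmer}. Step (2) exploits the same additive term in the recursions as Sarig's improvement lemma \cite[Lemma 7.2]{Sarig}. Step (4) adapts the selection introduced by Marcus, Petersen and Williams for factor codes on shifts of finite type \cite{MPW} (see also \cite{Antonioli}), and counting codes by their two endpoints is an idea of Bowen \cite{Bowen-CBMS}. Step (5) is a subset construction, of the kind used for finite automata in the lexicographic coverings of Sakarovitch and de Souza \cite{SdS}. Our contribution is to make these tools work with non-uniform hyperbolicity, a countable alphabet and unsynchronized codes.

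\subsection{Preliminaries}\label{ss.prelim}

Consider a countable directed graph in which every vertex has finitely many incoming and outgoing edges. This finiteness is the meaning of \emph{locally compact}.

\defn{Topological Markov shift} The set $\Sigma$ of paths $\un v=(v_n)_{n\in\Z}$ in the graph, with the left shift $\sigma$ and the distance $d(\un v,\un v')=\exp(-\inf\{|n|:v_n\ne v'_n\})$. A path is \emph{regular} if some vertex occurs at infinitely many positive positions and some vertex occurs at infinitely many negative positions. The regular paths form the set $\Sigma^\#$.

\defn{Topological Markov flow} Let $r:\Sigma\to\R$ be continuous, with values in a compact subset of $(0,\infty)$. Define $r_n$, for $n\in\Z$, by $r_0=0$ and $r_{n+1}=r_n+r\circ\sigma^n$. On $\Sigma_r=\{(\un v,t):0\le t<r(\un v)\}$, the flow $\sigma_r$ increases $t$ at unit speed, with $(\un v,r(\un v))$ identified to $(\sigma\un v,0)$. We put $\Sigma_r^\#=\{(\un v,t)\in\Sigma_r:\un v\in\Sigma^\#\}$.

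\medskip
The space $\Sigma_r$ carries the \emph{Bowen--Walters metric} \cite{BW}. In the coordinate $s=t/r(\un v)$, a piece of orbit has length equal to the variation of $s$, and the horizontal segment from $(\un v,s)$ to $(\un v',s)$ has length $(1-s)d(\un v,\un v')+s\,d(\sigma\un v,\sigma\un v')$. The distance between two points is the infimum of the lengths of chains of such segments joining them.

\begin{lemma}\label{l.BW}
Assume that $r$ and $\pi:\Sigma\to M$ are H\"older continuous, and that $\pi(\sigma\un v)=\vf^{r(\un v)}\pi(\un v)$ for all $\un v$. Then $\pi_r(\un v,t):=\vf^t\pi(\un v)$ is H\"older continuous and $\pi_r\circ\sigma_r^t=\vf^t\circ\pi_r$.
\end{lemma}

\begin{proof}
The last identity is immediate. Define $F:\Sigma\times\R\to M$ by $F(\un v,s)=\vf^{sr(\un v)}\pi(\un v)$ for $0\le s\le1$ and $F(\un v,s+1)=F(\sigma\un v,s)$. On $\Sigma\times[-1,2]$, this map is uniformly Lipschitz in $s$ and uniformly H\"older in $\un v$. A chain of length $\ell<1$ lifts to $\Sigma\times[-1,2]$. Since $\sigma^{\pm1}$ are $e$--Lipschitz, the lift moves $s$ by at most $\ell$ and $\un v$ by at most $e^2\ell$. The claim follows.
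\end{proof}

\subsection{Standing assumptions}

We may assume that $\beta\le1$, and that $M$ is a smooth submanifold of a Euclidean space $\E$ with the induced metric. The Euclidean norm and the operator norm are both written $|\cdot|$. By the variational equation and Gr\"onwall's inequality, $(t,x)\mapsto\vf^t(x)$ is $C^{1+\beta}$ on bounded time intervals.

Fix $\mathfrak r_0>0$ such that $\langle X(x),X(y)\rangle>0$ whenever $|x-y|\le2\mathfrak r_0$. The theorem for $(cX,c\chi)$, with $c>0$, implies the theorem for $(X,\chi)$: multiply the roof function by $c$. So we assume that $|X|\le\mathfrak r_0/10$, and we set
$$f:=\vf^1,\qquad \ve:=\beta\chi/4.$$

The construction has one small parameter $\delta>0$. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $M,X,\beta,\chi$, and $A\asymp B$ if $A\lesssim B\lesssim A$. In particular, \emph{these constants do not depend on $\delta$}. We write $o(1)$ for a quantity that tends to zero with $\delta$, uniformly in all other variables. All statements are made for $\delta$ small enough.

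\section{Local sections}

In this section we introduce the linear Poincar\'e flow, a transverse section through each point, and the holonomy onto that section.

Let $N_x$ be the orthogonal complement of $X(x)$ in $T_xM$, and let $\Pi_x:\E\to N_x$ be the orthogonal projection.

\defn{Linear Poincar\'e flow} $\Phi^t_x:=\Pi_{\vf^t(x)}\circ d\vf^t_x\circ\Pi_x$, viewed as an endomorphism of $\E$.

\medskip
Since $d\vf^t$ preserves $X$, we have $\Phi^{s+t}_x=\Phi^s_{\vf^t(x)}\Phi^t_x$. The map $\Phi^t_x$ vanishes on the orthogonal complement $N_x^\perp$ of $N_x$ in $\E$, and sends $N_x$ isomorphically onto $N_{\vf^t(x)}$. For $|s|,|t|\le2$,
\begin{equation}\label{e.Phi}
|\Phi^t_xw|\asymp|w|\ \text{ for }w\in N_x,\qquad |\Phi^t_x-\Phi^s_y|\lesssim(|x-y|+|t-s|)^\beta.
\end{equation}

\defn{Section at $a\in M$} $D_a:=\{y\in M:|y-a|\le\mathfrak r_0,\ \langle y-a,X(a)\rangle=0\}$.

\begin{lemma}\label{l.sections}
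There is $\mathfrak r>0$ such that, for all $a,b\in M$:
\begin{enumerate}[{\rm (1)}]
\item Two distinct times at which an orbit lies in $D_a$ differ by more than $10$.
\item If $y\in M$ and $|y-a|<\mathfrak r$, there is $\theta\in\R$ with $\vf^\theta(y)\in D_a$ and $|\theta|+|\vf^\theta(y)-a|\lesssim|y-a|$.
\item On the ball of $\E$ with center $x=f^{-1}(b)$ and radius $\mathfrak r$, there are $C^1$ maps $\tau_b$ and $g_b$, with values in $[\frac12,\frac32]$ and in $D_b$ respectively, and with Lipschitz constants $\lesssim1$. They satisfy $\tau_b(x)=1$, $g_b(y)=\vf^{\tau_b(y)}(y)$ when $y\in M$, and
$$|d(g_b)_y-\Phi^1_x|\lesssim|y-x|^\beta.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $|y-a|\le\mathfrak r_0$ and $|t|\le10$ we have $|\vf^t(y)-a|\le2\mathfrak r_0$. Hence the $C^{1+\beta}$ function $(t,y,a)\mapsto\langle\vf^t(y)-a,X(a)\rangle$ has positive derivative in $t$ there. This gives (1). By the implicit function theorem and compactness, its zero $t=\theta(y,a)$ is a $C^{1+\beta}$ function on a neighborhood of the diagonal of $M\times M$, and $\theta(a,a)=0$. This gives (2).

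Let $p$ be the nearest point projection from a tubular neighborhood of $M$ onto $M$. Put $\tau_b(y)=1+\theta(f(p(y)),b)$ and $g_b(y)=\vf^{\tau_b(y)}(p(y))$. For small $\mathfrak r$, these maps take values in the stated sets and are $C^{1+\beta}$, uniformly in $b$. The vector $d(g_b)_xw$ lies in $N_b$ and differs from $df_x\Pi_xw$ by a multiple of $X(b)$. Therefore $d(g_b)_x=\Phi^1_x$, and (3) follows.
\end{proof}

\section{The non-uniformly hyperbolic locus}

Here we define the set $\nuh^\#$ that will be coded, together with its hyperbolicity parameters, and we check that it carries the $\chi$--hyperbolic measures. For $x\in M$, let
\begin{align*}
S_x(w)&:=|w|+\sum_{n\ge1}e^{\chi n}|\Phi^n_xw|,& E^s_x&:=\{w\in\E:S_x(w)<\infty\},\\
U_x(w)&:=|w|+\sum_{n\ge1}e^{\chi n}|\Phi^{-n}_xw|,& E^u_x&:=\{w\in N_x:U_x(w)<\infty\}.
\end{align*}
Note that $N_x^\perp\subset E^s_x$. Counting these directions as stable lets us work in the fixed space $\E$.

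\defn{The locus $\nuh$} The set of $x\in M$ such that $\E=E^s_x\oplus E^u_x$.

\defn{Lyapunov norm} For $x\in\nuh$, write $w=w^s+w^u$ according to this splitting, and put
$$P_xw:=w^s,\qquad \|w\|_x:=S_x(w^s)+U_x(w^u),\qquad h(x):=\max_{|w|=1}\|w\|_x.$$

Thus $|w|\le|w^s|+|w^u|\le\|w\|_x\le h(x)|w|$. Let $|t|\le2$. By the cocycle identity and \eqref{e.Phi}, the isomorphism $\Phi^t_x:N_x\to N_{\vf^t(x)}$ changes $S$ and $U$ by bounded factors. On $N_x^\perp$ we have $S_x(w)=|w|$. It follows that $\nuh$ is invariant under the flow, that $\Phi^t$ respects the splitting, and that $h(\vf^t(x))\asymp h(x)$. The definitions also give
\begin{equation}\label{e.rec}
\begin{aligned}
\|w\|_x&=|w|+e^\chi\|\Phi^1_xw\|_{f(x)}&&\text{for }w\in E^s_x,\\
\|\Phi^1_xw\|_{f(x)}&=|\Phi^1_xw|+e^\chi\|w\|_x&&\text{for }w\in E^u_x.
\end{aligned}
\end{equation}

\defn{The parameters $H,H^\pm$} For $x\in\nuh$, let
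$$H(x):=\sum_{n\in\Z}e^{-\ve|n|}h(f^n(x)),\qquad H^\pm(x):=\sum_{n\ge0}e^{-\ve n}h(f^{\pm n}(x)).$$

We have $1\le h\le H^\pm\le H\le H^++H^-$ and $H^\pm=h+e^{-\ve}H^\pm\circ f^{\pm1}$. Moreover,
\begin{equation}\label{e.H}
e^{-\ve}H\le H\circ f\le e^\ve H,\qquad H\circ\vf^t\asymp H\ \text{ for }|t|\le2.
\end{equation}

\defn{The locus $\nuh^\#$} The set of $x\in\nuh$ such that $H(\vf^t(x))$ has a finite lower limit as $t\to+\infty$ and as $t\to-\infty$.

\medskip
This set is invariant, and $H$ is finite on it by \eqref{e.H}.

\begin{proposition}\label{p.measure}
The set $\nuh^\#$ has full measure for every $\chi$--hyperbolic measure.
\end{proposition}

\begin{proof}
The cocycle $\Phi^1$ on $N$ is the quotient of $df$ by the invariant line field $\R X$, whose exponent is zero. So its exponents are the remaining exponents of $\vf$, which lie outside $[-\chi,\chi]$. By the Oseledets theorem, almost everywhere there is a measurable splitting $N_x=N^s_x\oplus N^u_x$ such that the limits of $\frac1n\log|\Phi^n_xw|$ as $n\to\pm\infty$ are below $-\chi$ on $N^s_x\setminus\{0\}$ and above $\chi$ on $N^u_x\setminus\{0\}$. Then $E^s_x=N^s_x\oplus N_x^\perp$ and $E^u_x=N^u_x$, so $x\in\nuh$.

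The function $\log h\circ f-\log h$ is bounded. By Birkhoff's theorem, $\frac1n\log h(f^n(x))$ converges almost everywhere as $n\to\pm\infty$, and by Poincar\'e recurrence the limits are zero. Hence $H<\infty$ almost everywhere. A second use of Poincar\'e recurrence concludes the proof.
\end{proof}

\section{Pseudo-orbits and their Green functions}

The parameter $\delta$ now enters. In this section, we:
\begin{enumerate}[(1)]
\item Build a graph whose paths are pseudo-orbits of $f$ in $\nuh^\#$.
\item Attach to each path a linear cocycle, and estimate its Green function.
\end{enumerate}

\subsection{Coarse graining}

For $x\in\nuh^\#$, put
$$\rho(x):=H(x)^{-1/\beta}\le 1/H(x),\qquad \Gamma(x):=\bigl(x,P_x,\|\cdot\|_x,H(x),H^+(x),H^-(x)\bigr).$$
The distance between two values of $\Gamma$ is the largest of the six distances between their entries, where norms are compared uniformly on the unit sphere of $\E$.

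For each integer $k\ge1$, the image under $\Gamma$ of $\{k\le H<k+1\}$ is totally bounded. Indeed, all entries are bounded and the norms are $(k+1)$--Lipschitz, so the Arzel\`a--Ascoli theorem applies. We can therefore partition each set $\{k\le H<k+1\}\subset\nuh^\#$ into finitely many \emph{cells} in such a way that
\begin{equation}\label{e.cell}
\dist(\Gamma(x),\Gamma(x'))\le\delta\rho(x)/H(x)\quad\text{whenever $x,x'$ lie in the same cell.}
\end{equation}

\defn{The graph $\mathscr G$} Choose one point in each nonempty set $Q\cap f^{-1}(Q')$, where $Q,Q'$ are cells. These points, called \emph{letters}, form the vertex set $\mathscr A$. There is an edge $a\to b$ when $f(a)$ and $b$ lie in the same cell.

\medskip
From now on, $\Sigma$ denotes the set of bi-infinite paths of $\mathscr G$.

\begin{lemma}\label{l.graph}
The graph $\mathscr G$ has the following properties.
\begin{enumerate}[{\rm (1)}]
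\item {\sc Discreteness:} For each $L$, only finitely many letters satisfy $H(a)\le L$.
\item {\sc Small jumps:} If $a\to b$, then $\dist(\Gamma(f(a)),\Gamma(b))\lesssim\delta\rho(a)/H(a)$ and $e^{-2\ve}\le H(b)/H(a)\le e^{2\ve}$.
\item {\sc Sufficiency:} For each $x\in\nuh^\#$, there is $\un v\in\Sigma^\#$ such that $|f^n(x)-v_n|\le\delta\rho(v_n)$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from \eqref{e.H} and \eqref{e.cell}. For (3), let $v_n$ be the letter chosen in the set $Q\cap f^{-1}(Q')$ that contains $f^n(x)$. Both $f(v_n)$ and $v_{n+1}$ lie in the cell of $f^{n+1}(x)$, so $\un v\in\Sigma$. The estimate is \eqref{e.cell}. Since $H(v_n)\le H(f^n(x))+1$ and $x\in\nuh^\#$, part (1) shows that $\un v$ is regular.
\end{proof}

By (1) and (2), all degrees in $\mathscr G$ are finite. By (1), a path is regular if and only if $H(v_n)$ has finite lower limits at both ends.

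\subsection{The Green function}

Fix $\un v\in\Sigma$. We write $H_n,h_n,\rho_n,P_n,\|\cdot\|_n$, and so on, for the objects attached to $v_n$. We first correct $\Phi^1_{v_n}$ so that it respects the splittings across the jump. With $P'=P_{f(v_n)}$, let
$$J_n:=P_{n+1}P'+(I-P_{n+1})(I-P'),\qquad A_n:=J_n\Phi^1_{v_n}.$$
We have $J_n-I=(P_{n+1}-P')(2P'-I)$, where $|P_{n+1}-P'|\lesssim\delta/H_n^2$ and $|2P'-I|\lesssim H_n$. So $|J_n-I|\lesssim\delta/H_n$. In particular $J_n$ is invertible, and it carries the splitting at $f(v_n)$ onto the splitting at $v_{n+1}$. Hence $A_n$ maps $E^s_n$ into $E^s_{n+1}$, and maps $E^u_n$ isomorphically onto $E^u_{n+1}$. Using Lemma~\ref{l.graph}(2) and $h_{n+1}\lesssim H_n$, we get
\begin{equation}\label{e.A}
|A_n-\Phi^1_{v_n}|\lesssim\delta/H_n,\qquad \bigl|\,\|A_nw\|_{n+1}-\|\Phi^1_{v_n}w\|_{f(v_n)}\bigr|\lesssim\delta|w|.
\end{equation}

\defn{Green function} Let $w\in\E$, and write $w=w^s+w^u$ in the splitting at $v_m$. For $n\ge m$, put $G_{n,m}w:=A_{n-1}\cdots A_mw^s$. For $n<m$, let $G_{n,m}w$ be the vector of $E^u_n$ that $A_{m-1}\cdots A_n$ sends to $-w^u$.

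\medskip
Directly from this definition,
\begin{equation}\label{e.G}
G_{n,m}-A_{n-1}G_{n-1,m}=G_{n,m}-G_{n,m+1}A_m=1_{n=m}\,I.
\end{equation}

\defn{Clock} A \emph{clock} for $\un v$ is a real sequence $(t_n)_{n\in\Z}$ whose increments $\ell_n:=t_{n+1}-t_n$ satisfy $|\ell_n-1|\le\sqrt\delta/H_n$. Given a clock and a sequence $\xi=(\xi_n)$ in $\E$, we put
$$[\xi]_m:=\sum_{n\in\Z}e^{\chi|t_n-t_m|}|\xi_n|.$$

\begin{proposition}\label{p.green}
For every clock, every $m\in\Z$ and every $w\in\E$:
\begin{enumerate}[{\rm (1)}]
\item $[G_{\bullet,m}w]_m\le2\|w\|_m$.
\item If $\un v$ is regular, then $[G_{\bullet,m}w]_m\asymp\|w\|_m$ and $\sum_{n\in\Z}e^{-\ve|t_n-t_m|}h_n\asymp H_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
We claim that
\begin{align*}
\|w\|_n-e^{\chi\ell_n}\|A_nw\|_{n+1}&=(1+o(1))\,|w|&&\text{for }w\in E^s_n,\tag{a}\\
\|A_nw\|_{n+1}-e^{\chi\ell_n}\|w\|_n&=(1+o(1))\,|A_nw|&&\text{for }w\in E^u_n,\tag{b}\\
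H^+_n-e^{-\ve\ell_n}H^+_{n+1}&=(1+o(1))\,h_n,\tag{c}\\
H^-_{n+1}-e^{-\ve\ell_n}H^-_n&=(1+o(1))\,h_{n+1}.\tag{d}
\end{align*}
With $f(v_n),\Phi^1_{v_n},1$ in place of $v_{n+1},A_n,\ell_n$, these relations are exact: they are \eqref{e.rec} and the recursions for $H^\pm$. Passing to $v_{n+1}$ and $A_n$ creates errors $\lesssim\delta|w|$ in (a) and (b), and $\lesssim\delta$ in (c) and (d), by \eqref{e.A} and Lemma~\ref{l.graph}(2). Passing to $\ell_n$ creates errors $\lesssim\sqrt\delta|w|$ and $\lesssim\sqrt\delta$ respectively, because the terms multiplied by the exponentials are $\lesssim H_n|w|$ and $\lesssim H_n$. Since $h\ge1$, and $|A_nw|\asymp|w|$ on $E^u_n$, the claim follows.

Now let $(\alpha_j)_{j\ge0}$ and $(\gamma_j)_{j\ge0}$ be nonnegative sequences with $\frac12\gamma_j\le\alpha_j-\alpha_{j+1}\le2\gamma_j$. By telescoping, $\sum\gamma_j\le2\alpha_0$. If in addition $\alpha_j\le L\gamma_j$ for some $L$ and infinitely many $j$, then $\alpha_j\to0$ along these indices, and so $\alpha_0\le2\sum\gamma_j$.

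We apply this four times, with $n=m\pm j$. Let $(w_n)_{n\ge m}$ be the forward orbit of $w^s$ under the maps $A_n$. By (a), we may take
$$\alpha_j=e^{\chi|t_n-t_m|}\|w_n\|_n,\qquad\gamma_j=e^{\chi|t_n-t_m|}|w_n|.$$
By (b), the same choice works for the backward orbit $(w_n)_{n\le m}$ of $w^u$ in the spaces $E^u_n$. By (c) and (d), we may also take
$$\alpha_j=e^{-\ve|t_n-t_m|}H^\pm_n,\qquad\gamma_j=e^{-\ve|t_n-t_m|}h_n.$$
The first two cases give (1). In all four cases $\alpha_j\le H_n\gamma_j$, so $\sum\gamma_j\asymp\alpha_0$ when $\un v$ is regular. This gives (2), because $H\asymp H^++H^-$ and because the only term missing from $[G_{\bullet,m}w]_m$ is $|w^u|\lesssim|G_{m-1,m}w|$.
\end{proof}

Call a positive sequence $(\omega_n)$ a \emph{weight} if $e^{-\chi/2}\le\omega_{n+1}/\omega_n\le e^{\chi/2}$, and put $|\xi|_\omega:=\sup_n|\xi_n|/\omega_n$. By Lemma~\ref{l.graph}(2) and the choice of $\ve$, the sequence $(\rho_n)$ is a weight.

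\begin{corollary}\label{c.green}
For a bounded sequence $\zeta$, the series $(G\zeta)_n:=\sum_mG_{n,m}\zeta_m$ converges absolutely, and:
\begin{enumerate}[{\rm (1)}]
\item A bounded sequence $\xi$ satisfies $\xi_n-A_{n-1}\xi_{n-1}=\zeta_n$ for all $n$ if and only if $\xi=G\zeta$.
\item $|G\zeta|_\omega\lesssim\sup_m H_m|\zeta_m|/\omega_m$ for every weight $\omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{p.green}(1) for the clock $t_n=n$ gives $|G_{n,m}|\le2H_me^{-\chi|n-m|}$. This implies (2). Since $H_m\le H_ne^{\chi|n-m|/2}$, it also implies absolute convergence. The two implications in (1) then follow from the two identities in \eqref{e.G}.
\end{proof}

\section{First coding}

We now shadow each pseudo-orbit by an orbit of the flow. The resulting coding has every property in the Main Theorem, except possibly finiteness of the fibres. For a letter $a$, let
$$\Delta_a:=\{y\in D_a:|y-a|\le\sqrt\delta\,\rho(a)\}.$$

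\begin{proposition}[Shadowing]\label{p.shadow}
For each $\un v\in\Sigma$, there is a unique sequence of points $y_n\in\Delta_{v_n}$ with $y_{n+1}=g_{v_{n+1}}(y_n)$ for all $n\in\Z$. Moreover:
\begin{enumerate}[{\rm (1)}]
\item $|y_n-v_n|\lesssim\delta\rho_n$.
\item If $\un v'\in\Sigma$ agrees with $\un v$ at the positions $|n|\le k$, and $(y'_n)$ is its sequence, then $|y_0-y'_0|\lesssim e^{-\chi k/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{l.graph}(2), $|v_n-f^{-1}(v_{n+1})|\lesssim\delta\rho_n/H_n$. Hence
$$R_n(z):=g_{v_{n+1}}(v_n+z)-v_{n+1}-A_nz$$
is defined for all $z\in\E$ with $|z|\le\sqrt\delta\rho_n$. By Lemma~\ref{l.sections}(3), \eqref{e.Phi} and \eqref{e.A},
\begin{equation}\label{e.R}
|R_n(0)|\lesssim\delta\rho_n/H_n,\qquad{\rm Lip}(R_n)\lesssim(\sqrt\delta\rho_n)^\beta+\delta/H_n=o(1)/H_n.
\end{equation}
Write $y_n=v_n+\xi_n$. Since $g_b$ takes values in $D_b$, the required conditions say that $|\xi|_\rho\le\sqrt\delta$ and $\xi_n-A_{n-1}\xi_{n-1}=R_{n-1}(\xi_{n-1})$ for all $n$. By Corollary~\ref{c.green}(1), we are looking for the fixed points of
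$$\xi\longmapsto G\bigl((R_{n-1}(\xi_{n-1}))_{n\in\Z}\bigr)$$
in the ball $|\xi|_\rho\le\sqrt\delta$. By \eqref{e.R} and Corollary~\ref{c.green}(2), this map is $o(1)$--Lipschitz for $|\cdot|_\rho$, and sends $0$ to a sequence of norm $\lesssim\delta$. So it is a contraction of the ball, and its unique fixed point satisfies $|\xi|_\rho\lesssim\delta$. This proves existence, uniqueness and (1).

For (2), let $\eta_n=y_n-y_n'$ if $|n|\le k$, and $\eta_n=0$ otherwise. Put $\zeta_n=\eta_n-A_{n-1}\eta_{n-1}$, so that $\eta=G\zeta$. The maps $A_n,R_n$ depend only on $v_n,v_{n+1}$, hence $H_n|\zeta_n|\le o(1)|\eta_{n-1}|$ for $-k<n\le k$. For $n=-k$ and $n=k+1$ we have $H_n|\zeta_n|\lesssim1$, because $\rho\le1/H$. All other $\zeta_n$ vanish. With the weight $\omega_n=e^{\chi(|n|-k)/2}$, Corollary~\ref{c.green}(2) gives $|\eta|_\omega\lesssim o(1)|\eta|_\omega+1$. As $|\eta|_\omega$ is finite, we conclude that $|\eta_0|\lesssim\omega_0=e^{-\chi k/2}$.
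\end{proof}

\defn{The maps $\pi$ and $r$} Put $\pi(\un v):=y_0$ and $r(\un v):=\tau_{v_1}(y_0)\in[\frac12,\frac32]$.

\medskip
By uniqueness, $y_n=\pi(\sigma^n\un v)$, and therefore $\pi(\sigma\un v)=\vf^{r(\un v)}\pi(\un v)$. By Proposition~\ref{p.shadow}(2), $\pi$ and $r$ are H\"older continuous. Let $\pi_r:\Sigma_r\to M$ be the map given by Lemma~\ref{l.BW}. The next lemma recognizes the orbit coded by a path.

\begin{lemma}\label{l.recognize}
Let $\un v\in\Sigma$ and $x\in M$. Assume that $\vf^{s_n}(x)\in\Delta_{v_n}$ for all $n\in\Z$, where $|s_{n+1}-s_n|\le8$. Then $\vf^{s_n}(x)=\pi(\sigma^n\un v)$ and $s_{n+1}-s_n=r(\sigma^n\un v)$ for all $n$.
\end{lemma}

\begin{proof}
Let $y_n=\vf^{s_n}(x)$. The orbit of $x$ lies in $D_{v_{n+1}}$ at the times $s_{n+1}$ and $s_n+\tau_{v_{n+1}}(y_n)$. These differ by less than $10$, so they are equal by Lemma~\ref{l.sections}(1). Thus $y_{n+1}=g_{v_{n+1}}(y_n)$, and the uniqueness in Proposition~\ref{p.shadow} applies.
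\end{proof}

\begin{corollary}\label{c.onto}
$\nuh^\#\subset\pi_r[\Sigma_r^\#]$.
\end{corollary}

\begin{proof}
Given $x\in\nuh^\#$, take $\un v$ from Lemma~\ref{l.graph}(3). By Lemma~\ref{l.sections}(2), the orbit of $x$ meets $\Delta_{v_n}$ at a time $s_n=n+o(1)$. By Lemma~\ref{l.recognize}, $x$ is on the orbit of $\pi(\un v)$.
\end{proof}

\section{Inverse theorem}

We show that the value of $H$ at a letter of a regular path is determined, up to a bounded factor, by the point being coded.

\begin{theorem}[Inverse theorem]\label{t.inverse}
If $\un v\in\Sigma^\#$, then $\pi(\un v)\in\nuh^\#$ and $H(\pi(\un v))\asymp H(v_0)$.
\end{theorem}

\begin{proof}
Let $y_n=\pi(\sigma^n\un v)$ and $t_n=r_n(\un v)$, so that $y_n=\vf^{t_n}(y_0)$. By Proposition~\ref{p.shadow}(1) and Lemma~\ref{l.sections}(3), $|t_{n+1}-t_n-1|\lesssim\delta\rho_n$. Hence $(t_n)$ is a clock. Put $B_n=\Phi^{t_{n+1}-t_n}_{y_n}$. By \eqref{e.Phi} and \eqref{e.A},
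\begin{equation}\label{e.B}
|B_n-A_n|\lesssim(\delta\rho_n)^\beta+\delta/H_n=o(1)/H_n.
\end{equation}
Fix $m\in\Z$ and $w\in\E$. We solve in two ways the equation
\begin{equation}\label{e.impulse}
\xi_n-B_{n-1}\xi_{n-1}=1_{n=m}\,w\qquad(n\in\Z).
\end{equation}

\medskip\noindent
{\sc Step 1:} \emph{There is exactly one solution with $[\xi]_m<\infty$, and it satisfies $[\xi]_m\asymp\|w\|_{v_m}$.}

\medskip
Sequences with $[\xi]_m<\infty$ are bounded. For them, Corollary~\ref{c.green}(1) turns \eqref{e.impulse} into
$$\xi=G_{\bullet,m}w+T\xi,\qquad\text{where }(T\xi)_n:=\sum_kG_{n,k+1}(B_k-A_k)\xi_k.$$
Using $|t_n-t_m|\le|t_n-t_{k+1}|+|t_{k+1}-t_m|$, Proposition~\ref{p.green}(1) and \eqref{e.B}, we obtain
$$[T\xi]_m\le\sum_ke^{\chi|t_{k+1}-t_m|}\,2H_{k+1}\,|B_k-A_k|\,|\xi_k|\le o(1)\,[\xi]_m.$$
So $T$ has norm at most $\frac12$ on the Banach space $\{[\xi]_m<\infty\}$. Hence there is a unique solution in this space, and $[\xi]_m\asymp[G_{\bullet,m}w]_m$. Proposition~\ref{p.green}(2) completes the step.

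\medskip\noindent
{\sc Step 2:} \emph{$y_m\in\nuh$ and $h(y_m)\asymp h(v_m)$.}

\medskip
Any solution of \eqref{e.impulse} has $\xi_n\in N_{y_n}$ for $n\ne m$, and $\Phi$ is invertible on $N$. So the solutions correspond bijectively to the decompositions $w=w'+w''$ with $w''\in N_{y_m}$, through
$$\xi_m=w',\qquad\xi_n=\Phi^{t_n-t_m}_{y_m}w'\ \ (n>m),\qquad\xi_n=-\Phi^{t_n-t_m}_{y_m}w''\ \ (n<m).$$
The increments of $(t_n)$ lie in $[\frac12,\frac32]$. By \eqref{e.Phi}, sums over the times $t_n-t_m$ are comparable to sums over integer times. Thus $[\xi]_m\asymp S_{y_m}(w')+U_{y_m}(w'')$, infinite values included. Step 1 now says that every $w$ has a unique decomposition with $w'\in E^s_{y_m}$ and $w''\in E^u_{y_m}$, and that $\|w\|_{y_m}\asymp\|w\|_{v_m}$. This proves Step 2.

\medskip
Finally, we use that $h\circ\vf^t\asymp h$ for $|t|\le2$, then Step 2, then Proposition~\ref{p.green}(2):
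$$H(y_m)\asymp\sum_ne^{-\ve|t_n-t_m|}h(y_n)\asymp\sum_ne^{-\ve|t_n-t_m|}h(v_n)\asymp H(v_m).$$
This holds for every $m$. As $\un v$ is regular, it follows that $y_0\in\nuh^\#$.
\end{proof}

Together with Corollary~\ref{c.onto}, this shows that $\pi_r[\Sigma_r^\#]=\nuh^\#$.

\section{A selection procedure}

A point of $\nuh^\#$ may have infinitely many preimages in $\Sigma_r^\#$. In this section, we:
\begin{enumerate}[(1)]
\item Describe these preimages as the paths of a graph attached to the orbit.
\item Select finitely many of them.
\end{enumerate}
For a letter $a$, let $Z(a):=\{\pi(\un v):\un v\in\Sigma^\#,\ v_0=a\}\subset\Delta_a$. By Proposition~\ref{p.shadow}(1) and Theorem~\ref{t.inverse},
\begin{equation}\label{e.Z}
|y-a|\lesssim\delta\rho(a)\quad\text{and}\quad H(y)\asymp H(a)\qquad\text{for all }y\in Z(a).
\end{equation}

\subsection{Itineraries}

Fix $x\in\nuh^\#$.

\defn{Visits and itineraries} A \emph{visit} of $x$ is a pair $(a,t)\in\mathscr A\times\R$ with $\vf^t(x)\in Z(a)$. We draw an edge from a visit $(a,t)$ to a visit $(b,t')$ when $a\to b$ and $\frac12\le t'-t\le2$. An \emph{itinerary} of $x$ is a bi-infinite path $(v_n,t_n)_{n\in\Z}$ of visits, indexed so that $t_0\le0<t_1$.

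\begin{lemma}\label{l.visits}
The following hold.
\begin{enumerate}[{\rm (1)}]
\item For each $L$ there is $\nu(L)<\infty$ such that, if $H(\vf^T(x))\le L$, then at most $\nu(L)$ visits have their time in $[T,T+2]$.
\item The map $(v_n,t_n)_{n\in\Z}\mapsto(\un v,-t_0)$ is a bijection from the itineraries of $x$ onto the preimages of $x$ in $\Sigma_r^\#$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The letter of such a visit satisfies $H(a)\lesssim L$, by \eqref{e.H} and \eqref{e.Z}. There are finitely many such letters, and each occurs at most once by Lemma~\ref{l.sections}(1).

(2) A preimage $(\un v,s)\in\Sigma_r^\#$ comes from the itinerary $(v_n,r_n(\un v)-s)_{n\in\Z}$. Conversely, let $(v_n,t_n)$ be an itinerary. By Lemma~\ref{l.recognize}, $t_n=t_0+r_n(\un v)$ and $\pi_r(\un v,-t_0)=x$. The times $t_n$ meet every closed interval of length $2$, and $H(v_n)\asymp H(\vf^{t_n}(x))$. Since $x\in\nuh^\#$, the path $\un v$ is regular.
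\end{proof}

\subsection{Minimal itineraries}

Fix once and for all a total order $<$ on $\mathscr A$. Consider two distinct finite paths of visits with the same first visit and the same last visit. Time increases along paths, so neither is an initial segment of the other, and there is a first visit after which they separate. Their next visits have different letters, by Lemma~\ref{l.sections}(1). We call \emph{smaller} the path whose next letter is smaller.

This totally orders the paths between two given visits, and these are finite in number by Lemma~\ref{l.visits}(1). Call a finite path \emph{least} if it is the smallest one between its endpoints. Replacing a segment of a path by a smaller segment makes the path smaller. Hence every segment of a least path is least.

\defn{Minimal itinerary} An itinerary all of whose finite segments are least.

\begin{proposition}\label{p.minimal}
Every $x\in\nuh^\#$ has at least one, and only finitely many, minimal itineraries.
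\end{proposition}

\begin{proof}
By Corollary~\ref{c.onto}, $x$ has an itinerary. For $k\ge1$, take the least path from its visit of index $-k$ to its visit of index $k$. Each bounded time interval contains finitely many visits. By a diagonal argument, some subsequence of these paths eventually stabilizes on every bounded time interval. The limit is an itinerary, and each of its finite segments is a segment of a least path. So it is minimal.

Choose $L$ such that the set of times $T$ with $H(\vf^T(x))\le L$ is unbounded above and below. Consider $k$ distinct minimal itineraries. Take two such times $T^-<0<T^+$, so far out that any two of these itineraries differ at some visit with time in $(T^-+2,T^+)$. Each itinerary has a visit in $[T^-,T^-+2]$ and a visit in $[T^+,T^++2]$, and between them it is the least path. So this pair of visits distinguishes it from the others. Therefore $k\le\nu(L)^2$.
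\end{proof}

\section{A finite-to-one extension}

Minimality was defined using the orbit of $x$. It remains to express it in terms of the letters alone, and to build a Markov shift that enforces it.

\subsection{Detours}

We first identify the letters that can appear alongside a given one.

\defn{Neighbors} For $a\in\mathscr A$, let $\mathscr I(a)$ be the set of letters $b$ such that $\vf^t(Z(a))$ meets $Z(b)$ for some $|t|\le2$.

\begin{lemma}\label{l.neighbors}
Each set $\mathscr I(a)$ is finite. If $b\in\mathscr I(a)$, then every $y\in Z(a)$ satisfies $\vf^s(y)\in\Delta_b$ for some $|s|\le3$.
\end{lemma}

\begin{proof}
Let $z\in Z(a)$ and $|t|\le2$ be such that $\vf^t(z)\in Z(b)$. By \eqref{e.H} and \eqref{e.Z}, $H(a)\asymp H(b)$, so $\mathscr I(a)$ is finite. Also $\rho(a)\asymp\rho(b)$, hence
$$|\vf^t(y)-b|\lesssim|y-z|+|\vf^t(z)-b|\lesssim\delta\rho(b).$$
The constants do not depend on $\delta$, while $\Delta_b$ has radius $\sqrt\delta\rho(b)$. So Lemma~\ref{l.sections}(2) gives $s=t+o(1)$ with $\vf^s(y)\in\Delta_b$.
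\end{proof}

\defn{Detour} Let $\un v\in\Sigma$ and $m<n$. A \emph{detour of $\un v$ from $m$ to $n$} is a path $u_1\to\cdots\to u_k$ in $\mathscr G$, together with indices $1=j_m\le j_{m+1}\le\cdots\le j_n=k$, such that:
\begin{enumerate}[$\circ$]
\item $v_m\to u_1$ and $u_1<v_{m+1}$;
\item for $m<i\le n$, the \emph{$i$-th piece} $(u_j)_{j_{i-1}\le j\le j_i}$ is contained in $\mathscr I(v_i)$.
\end{enumerate}
Let $K_n(\un v)\subset\mathscr I(v_n)$ be the set of last letters of all detours from some $m<n$ to $n$.

\medskip
In words, a detour leaves $\un v$ through a smaller letter and then travels alongside it. A piece may consist of one letter or of many, so the two paths need not advance at the same pace.

\begin{lemma}\label{l.detour}
An itinerary $(v_n,t_n)_{n\in\Z}$ of a point $x\in\nuh^\#$ is minimal if and only if $v_n\notin K_n(\un v)$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
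Assume that some segment is not least. Take a smaller path with the same endpoints and discard the common beginning. We obtain $m<n$ and a path of visits $(u_j,s_j)_{0\le j\le k}$ from $(v_m,t_m)$ to $(v_n,t_n)$ with $u_1<v_{m+1}$. For $m\le i\le n$, let $j_i$ be the least $j\ge1$ with $s_j\ge t_i$. Then $j_m=1$, $j_n=k$ and $t_i\le s_{j_i}\le t_i+2$. If $j_{i-1}\le j\le j_i$, then $s_j\in[t_{i-1},t_i+2]\subset[t_i-2,t_i+2]$, and so $u_j\in\mathscr I(v_i)$. Thus $u_1,\dots,u_k$ is a detour, and $v_n=u_k\in K_n(\un v)$.

Conversely, let $u_1,\dots,u_k$ be a detour from $m$ to $n$ with $u_k=v_n$. If the position $j$ belongs to the $i$-th piece, then Lemma~\ref{l.neighbors} gives a time $s_j\in[t_i-3,t_i+3]$ with $\vf^{s_j}(x)\in\Delta_{u_j}$. This time does not depend on the piece: the times given by two consecutive pieces differ by at most $8$, so they coincide by Lemma~\ref{l.sections}(1). For the same reason, $s_k=t_n$. Consecutive positions lie in a common piece, so $|s_{j+1}-s_j|\le6$. Also $|s_1-t_m|\le5$. Hence Lemma~\ref{l.recognize} applies to the regular path
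$$\cdots\to v_{m-1}\to v_m\to u_1\to\cdots\to u_k\to v_{n+1}\to\cdots$$
and the times $\dots,t_{m-1},t_m,s_1,\dots,s_k,t_{n+1},\dots$ It shows that each $(u_j,s_j)$ is a visit, and that the increments of these times lie in $[\frac12,\frac32]$. So we have a path of visits from $(v_m,t_m)$ to $(v_n,t_n)$. It is smaller than the corresponding segment of the itinerary, because $u_1<v_{m+1}$.
\end{proof}

\subsection{Second coding}

For an edge $a\to a'$ and a set $K\subset\mathscr A$, let $\Theta(a,K,a')$ be the set of last letters of the finite paths of $\mathscr G$, one-letter paths included, that are contained in $\mathscr I(a')$ and start in
$$K\cup\{b:a\to b,\ b<a'\}.$$
A detour to $n+1$ either has a single piece, or is a detour to $n$ extended by one piece. Therefore
\begin{equation}\label{e.Theta}
K_{n+1}(\un v)=\Theta(v_n,K_n(\un v),v_{n+1}).
\end{equation}

\defn{The graph $\wh{\mathscr G}$} Its vertices are the pairs $(a,K)$ with $a\in\mathscr A$ and $K\subset\mathscr I(a)\setminus\{a\}$. There is an edge $(a,K)\to(a',K')$ when $a\to a'$ and $K'=\Theta(a,K,a')$.

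\medskip
Let $\wh\Sigma$ be the associated Markov shift, and let $\kappa:\wh\Sigma\to\Sigma$ be the map that forgets the sets $K$. It is $1$--Lipschitz and commutes with the shifts. Only finitely many vertices lie over each letter. Hence $\wh{\mathscr G}$ is countable, its degrees are finite, and $\wh\Sigma^\#=\kappa^{-1}(\Sigma^\#)$.

\begin{lemma}\label{l.lift}
Let $\un v\in\Sigma^\#$. The set $\kappa^{-1}(\un v)$ is finite. It is nonempty if and only if $v_n\notin K_n(\un v)$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
In a lift $(v_n,K_n)_{n\in\Z}$, the set $K_n$ and the path $\un v$ determine $K_{n+1}$. So two distinct lifts differ at all sufficiently negative positions. If the letter $c$ occurs at infinitely many negative positions of $\un v$, there are thus at most $2^{\#\mathscr I(c)}$ lifts.

If $v_n\notin K_n(\un v)$ for all $n$, then $(v_n,K_n(\un v))_{n\in\Z}$ is a lift, by \eqref{e.Theta}. Conversely, let $(v_n,K_n)_{n\in\Z}$ be a lift, and consider a detour from $m$ to $n$. By induction on $i=m+1,\dots,n$, the last letter of its $i$-th piece lies in $K_i$. Hence $K_n(\un v)\subset K_n$, and $K_n$ does not contain $v_n$.
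\end{proof}

\subsection{Conclusion of the proof of the Main Theorem}

Put $\wh r=r\circ\kappa$ and $\wh\pi=\pi\circ\kappa$. We check that the locally compact topological Markov flow $\wh\Sigma_{\wh r}$ and the map $\wh\pi_{\wh r}(\un{\wh v},t)=\pi_r(\kappa(\un{\wh v}),t)$ satisfy the Main Theorem.

The functions $\wh r$ and $\wh\pi$ are H\"older continuous, and $\frac12\le\wh r\le\frac32$. Lemma~\ref{l.BW} gives the semiconjugacy relation and part (1).

By Theorem~\ref{t.inverse}, $\wh\pi_{\wh r}$ maps $\wh\Sigma^\#_{\wh r}$ into $\nuh^\#$. Let $x\in\nuh^\#$. By Lemma~\ref{l.visits}(2), the preimages of $x$ in $\wh\Sigma^\#_{\wh r}$ are the pairs $(\un{\wh v},-t_0)$, where $(v_n,t_n)_{n\in\Z}$ is an itinerary of $x$ and $\kappa(\un{\wh v})=\un v$. By Lemmas~\ref{l.detour} and~\ref{l.lift}, an itinerary contributes finitely many preimages, and it contributes at least one exactly when it is minimal. By Proposition~\ref{p.minimal}, the set of preimages of $x$ is therefore finite and nonempty. This proves part (3), and shows that $\wh\pi_{\wh r}[\wh\Sigma^\#_{\wh r}]=\nuh^\#$. Part (2) now follows from Proposition~\ref{p.measure}.\qed

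\end{document}
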